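\documentclass[10pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ep}{\epsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\Bx}{\mathbf{x}}
\newcommand{\By}{\mathbf{y}}
\newcommand{\Bc}{\mathbf{c}}
\newcommand{\Bp}{\mathbf{p}}
\newcommand{\Be}{\mathbf{e}}
\newcommand{\BN}{\mathbf{N}}
\newcommand{\tr}{\tilde r}

\begin{document}

\title{A short proof of the asymptotic formula for the electric field between two nearly touching metallic spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two perfectly conducting spheres at a small distance $\ep$ concentrate an applied electric field in the gap between them. Lim and Yu found an explicit expression for this field whose error is bounded, uniformly in $\ep$, in the whole exterior of the spheres. We give a short and self-contained proof of their formula, for arbitrary radii and an arbitrary harmonic applied potential. We show that the singular term is a multiple of the gradient of the rational function $x_3/(|\Bx|^2+a^2)$, which is constant on both spheres. The remainder is controlled by an explicit barrier, and the coefficient is found from the classical image charges and the trapezoidal rule.
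\end{abstract}

\section{Introduction}

An electric field applied to two metallic spheres that almost touch becomes very strong in a small neighborhood of the gap. This effect is known as superfocusing. In the quasi-static model the spheres are perfect conductors $B_1,B_2\subset\RR^3$ at distance $\ep$, and the potential $u$ in $\Omega=\RR^3\setminus\overline{B_1\cup B_2}$ solves
\begin{equation}\label{u}
\begin{cases}
\Delta u=0 &\text{in }\Omega,\\
u=\lambda_j\ \text{(an unknown constant)}&\text{on }\p B_j,\ j=1,2,\\
\int_{\p B_j}\p_\nu u\,d\sigma=0,& j=1,2,\\
u(\Bx)-H(\Bx)=O(|\Bx|^{-2})&\text{as }|\Bx|\to\infty .
\end{cases}
\end{equation}
The applied potential $H$ is harmonic in $\RR^3$, and $\nu$ is the unit normal pointing out of the balls. Our subject is the behavior of $\nabla u$ as $\ep\to0$.

Series solutions of the two-sphere problem, by images or in bispherical coordinates, are classical \cite{Max,Smy}, but their convergence deteriorates as the gap closes. The generic size of $\nabla u$ is $|\ep\ln\ep|^{-1}$ \cite{BLY,LY}, and Lekner \cite{Lek} computed the asymptotics of $\lambda_2-\lambda_1$ for a uniform applied field. We refer to \cite{DY} for a recent survey.

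To describe the finer results we use the coordinates of \cite{LYu}. The ball $B_j$ has radius $r_j$ and center $\Bc_j=c_j\Be_3$, where $c_1<0<c_2$, $c_2-c_1=r_1+r_2+\ep$, and the origin is placed so that $c_1^2-r_1^2=c_2^2-r_2^2$. This common value equals
\begin{equation}\label{a}
a^2=\frac{\ep(2r_1+\ep)(2r_2+\ep)(2r_1+2r_2+\ep)}{4(r_1+r_2+\ep)^2},\qquad a>0 .
\end{equation}
The inversion $R_j$ in $\p B_j$ interchanges the points $\Bp_1=-a\Be_3$ and $\Bp_2=a\Be_3$. Following Yun \cite{Y}, let $h$ be the harmonic function in $\Omega$ that is constant on each sphere, is $O(|\Bx|^{-2})$ at infinity, and has flux $\int_{\p B_j}\p_\nu h\,d\sigma=(-1)^{j+1}$. The concentration factor is
\[
C_H^\ep=\frac{\lambda_2-\lambda_1}{h_2-h_1},\qquad h_j=h|_{\p B_j}.
\]

Kang, Lim and Yun \cite{KLY2} found the leading term of $\nabla u$ for equal radii, within a distance of order $|\ln\ep|^{-2}$ from the axis and with relative error $O(|\ln\ep|^{-1})$. Li, Wang and Xu \cite{LWX} obtained the analogous result for different radii. Li, Li and Yang \cite{LLY} treated convex inclusions in a bounded domain; in three dimensions their error term need not be bounded. The result of Lim and Yu \cite{LYu} is sharper for spheres: it holds in all of $\Omega$ and its error is $O(1)$.

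The proof in \cite{LYu} expands $h$ in Legendre polynomials, rearranges the expansion, and replaces the resulting series and its derivatives by integrals, using Euler--Maclaurin estimates that are uniform in $\Bx$. A second family of Euler--Maclaurin estimates, uniform in the degree of the Taylor terms of $H$, gives the limit of $C_H^\ep$. The proof also relies on Lekner's asymptotics and on the boundedness of $\nabla(u-H-C_H^\ep h)$, for which it refers to \cite{KLY}. We prove the same result without any of these ingredients, in three steps.

\begin{itemize}
\item[(i)] The function $Z=x_3/(|\Bx|^2+a^2)$ is constant on both spheres. An explicit barrier shows that $\nabla(u-H-\beta Z)$ is bounded, where $\beta Z$ has the same potential difference as $u$ (Proposition \ref{prop:barrier}).
\item[(ii)] The numbers $\lambda_1,\lambda_2$ solve a $2\times2$ system whose entries are sums over image charges (Lemma \ref{lem:system}). These sums do not involve $\Bx$, and quadrature for the single function $1/\sinh t-1/t$ evaluates them (Lemma \ref{lem:sums}).
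\item[(iii)] The four-term weight in the formula of \cite{LYu} can be replaced by a constant at the cost of a bounded error. After this replacement the singular term is a multiple of $\nabla Z$.
\end{itemize}

Apart from Green's formula and the maximum principle, the only result on elliptic equations that we quote is the interior gradient estimate \eqref{interior}.

Several ideas are taken from earlier work. Subtracting an explicit function with the correct boundary values is the method of \cite[Proposition 2.1]{LLY} and the papers cited there, where the remainder is estimated by an energy iteration, rescaling and $W^{2,p}$ estimates. Our barrier replaces those steps. Comparison arguments appear in this subject in \cite{BLY} and, for insulators, in \cite{Chen}. The image charges are classical and were used for this problem in \cite{LY,KLY2,LYu}. The reciprocity argument in Lemma \ref{lem:system} is a form of Yun's identity \cite{Y}, and Lemma \ref{lem:sums}(a) is a version of the capacitance asymptotics in \cite{Lek}. Our contribution is the choice of $Z$ and of the barrier, the observation (iii), and the short treatment of the sums.

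The results are stated in section 2, and section 3 lists the properties of $Z$. The potentials of the spheres are computed in section 4 and the field in section 5. Section 6 proves the lemma on sums. A numerical check and a conclusion follow in sections 7 and 8.

\section{Main Results}

Throughout, $\ep$ is sufficiently small, and $C$ and the constants in $O(\cdot)$ depend only on $r_1$, $r_2$ and $H$. In particular they do not depend on $\ep$ or on $\Bx\in\Omega$. We write $\|\cdot\|_\infty$ for the supremum over $\Omega$.

Let $\psi_0=\Gamma'/\Gamma$ be the digamma function, $\psi_k$ its $k$th derivative, $\gamma=-\psi_0(1)$ Euler's constant, and $\zeta$ the Riemann zeta function. Set
\[
\tr=\frac{r_1r_2}{r_1+r_2},\qquad \tr_j=\frac{r_j}{r_1+r_2},\qquad
\gamma_j=\psi_0(\tr_j)+\gamma,\qquad \mu_j=\frac{\gamma_j}{\gamma_1+\gamma_2},
\]
\begin{equation}\label{mu}
\mu_\ep=\frac1{2\pi\tr}\left[\ln\frac{2\tr}{\ep}-2\,\frac{\psi_0(\tr_1)\psi_0(\tr_2)-\gamma^2}{\gamma_1+\gamma_2}\right]^{-1}.
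\end{equation}
Since $\psi_0$ is strictly increasing on $(0,\infty)$, we have $\gamma_j<0$. Note also that $\mu_1+\mu_2=1$ and that $\mu_\ep$ is comparable to $|\ln\ep|^{-1}$. With $g(t)=H(t\Be_3)-H(\mathbf 0)$, define
\begin{equation}\label{CH}
\begin{split}
C_H={}&4\pi\mu_1\sum_{m=0}^\infty\left[\frac{\tr}{m+1}\,g\Big(\frac{\tr}{m+1}\Big)-\frac{\tr}{m+\tr_2}\,g\Big(\frac{-\tr}{m+\tr_2}\Big)\right]\\
&+4\pi\mu_2\sum_{m=0}^\infty\left[\frac{\tr}{m+\tr_1}\,g\Big(\frac{\tr}{m+\tr_1}\Big)-\frac{\tr}{m+1}\,g\Big(\frac{-\tr}{m+1}\Big)\right].
\end{split}
\end{equation}
In \cite{LYu} this is written with $H(t\Be_3)$ in place of $g(t)$. The value is the same: since $\sum_m\big(\frac1{m+1}-\frac1{m+\tr_j}\big)=\gamma_j$, adding $1$ to $g$ changes \eqref{CH} by $4\pi\tr(\mu_1\gamma_2-\mu_2\gamma_1)=0$.

The next two theorems are Theorems 2.1 and 2.2 of \cite{LYu}, supplemented by the shorter formula \eqref{short}. They are proved in sections \ref{sec:proof1} and \ref{sec:proof2}.

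\begin{theorem}\label{thm:CH}
\begin{itemize}
\item[\rm(a)] $C_H^\ep=C_H+O(\ep|\ln\ep|)$.
\item[\rm(b)] If $g(t)=\sum_{k\ge1}b_kt^k$, then $C_H=\sum_{k\ge1}b_k\mathcal Q_k$, where
\[
\mathcal Q_k=4\pi\tr^{k+1}\left[\big(\mu_1+(-1)^{k+1}\mu_2\big)\zeta(k+1)+\frac{\mu_1\psi_k(\tr_2)+(-1)^{k+1}\mu_2\psi_k(\tr_1)}{k!}\right].
\]
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:main}
Uniformly in $\Omega$, the solution of \eqref{u} satisfies
\begin{equation}\label{long}
\nabla u(\Bx)=C_H\,\psi(\Bx)\left(\frac{\Bx-\Bp_1}{|\Bx-\Bp_1|^2}-\frac{\Bx-\Bp_2}{|\Bx-\Bp_2|^2}\right)+\nabla H(\Bx)+O(1),
\end{equation}
where
\begin{equation}\label{psi}
\psi(\Bx)=\frac{\mu_\ep\tr}{2a}\left(\frac{\mu_1r_1}{|\Bx-\Bc_1|}+\frac{\mu_2\tr}{|\Bx-R_1(\Bc_2)|}+\frac{\mu_2r_2}{|\Bx-\Bc_2|}+\frac{\mu_1\tr}{|\Bx-R_2(\Bc_1)|}\right).
\end{equation}
Equivalently,
\begin{equation}\label{short}
\nabla u(\Bx)=2\tr\,C_H\,\mu_\ep\,\nabla\Big(\frac{x_3}{|\Bx|^2+a^2}\Big)+\nabla H(\Bx)+O(1).
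\end{equation}
\end{theorem}

\subsection{Superfocusing of the electric field}

Let $\theta(\Bx)\in[0,\pi]$ be the angle at $\Bx$ between the directions of $\Bp_1$ and $\Bp_2$, and let $\theta_\ep=\sqrt{\ep|\ln\ep|}$. The blow-up criterion and the description of the superfocusing region $\{\theta>\theta_\ep\}$ in \cite{LYu} both follow from one formula. We state the upper bounds for $\nabla(u-H)$, since $\nabla H$ may be unbounded at infinity.

\begin{theorem}\label{thm:focus}
Uniformly in $\Omega$,
\begin{equation}\label{size}
|\nabla(u-H)|=\frac{|C_H|\,\mu_\ep}{\ep}\,\sin^2\frac\theta2+O(1).
\end{equation}
In particular, $\|\nabla(u-H)\|_\infty$ blows up if and only if $C_H\ne0$, and the following hold.
\begin{itemize}
\item[\rm(a)] $|\nabla(u-H)|\le C$ on $\Omega\cap\{\theta\le\theta_\ep\}$.
\item[\rm(b)] If $C_H\ne0$, $\tilde\theta_\ep<\pi$ and $\tilde\theta_\ep/\theta_\ep\to\infty$, then $|\nabla u|\to\infty$ uniformly on $\Omega\cap\{\theta>\tilde\theta_\ep\}$.
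\end{itemize}
\end{theorem}

\section{A rational coordinate}

Put
\[
P=|\Bx|^2+a^2,\qquad Z=\frac{x_3}{P}.
\]
Since $c_j^2-r_j^2=a^2$,
\begin{equation}\label{q}
q_j(\Bx):=|\Bx-\Bc_j|^2-r_j^2=P-2c_jx_3=P\,(1-2c_jZ).
\end{equation}
Thus $Z=1/(2c_j)$ on $\p B_j$ and $1/(2c_1)<Z<1/(2c_2)$ in $\Omega$. In particular $|Z|\le C$ in $\Omega$. Differentiation gives
\begin{equation}\label{dZ}
\nabla Z=\frac{\Be_3-2Z\Bx}{P},\qquad |\nabla Z|=\frac{\sqrt{1-4a^2Z^2}}{P},\qquad \Delta Z=-\frac ZP\Big(2+\frac{8a^2}{P}\Big).
\end{equation}

The function $Z$ is a reparametrization of the bispherical coordinate $\xi=\ln(|\Bx-\Bp_1|/|\Bx-\Bp_2|)$. Indeed, $|\Bx\pm a\Be_3|^2=P(1\pm2aZ)$, so $\tanh\xi=2aZ$ and
\begin{equation}\label{N}
\BN:=\frac{\Bx-\Bp_1}{|\Bx-\Bp_1|^2}-\frac{\Bx-\Bp_2}{|\Bx-\Bp_2|^2}=\nabla\xi=\frac{2a\,\nabla Z}{1-4a^2Z^2}.
\end{equation}
Define $\xi_j>0$ by $\sinh\xi_j=a/r_j$, and let $s=\xi_1+\xi_2$. Then $|c_j|=a\coth\xi_j$. Hence $\xi=-\xi_1$ on $\p B_1$, $\xi=\xi_2$ on $\p B_2$, and $-\xi_1<\xi<\xi_2$ in $\Omega$. By \eqref{a},
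\begin{equation}\label{small}
a^2=2\tr\ep\,(1+O(\ep)),\quad |c_j|=r_j+O(\ep),\quad \xi_j=\frac a{r_j}(1+O(\ep)),\quad s=\frac a{\tr}(1+O(\ep)).
\end{equation}
In particular $\ep\le CP$. We fix $L=2(r_1+r_2)$, so that both closed balls lie in $\{|\Bx|<L\}$.

For real $t\ne0$, consider the potential of the charge $\kappa_t$ placed at $\By_t$:
\[
G_t(\Bx)=\frac{\kappa_t}{|\Bx-\By_t|},\qquad \kappa_t=\frac a{|\sinh t|},\qquad \By_t=a\coth t\;\Be_3 .
\]
We also set $G_0=1$. Substituting $2ax_3=P\tanh\xi$ in $|\Bx-\By_t|^2=P-2ax_3\coth t+\kappa_t^2$ gives
\begin{equation}\label{G}
G_t(\Bx)=\left(1+\frac{P}{a^2\cosh\xi}\,\sinh t\,\sinh(t-\xi)\right)^{-1/2}.
\end{equation}
The right side is unchanged under $t\mapsto\xi-t$. This is Kelvin's reflection rule:
\begin{equation}\label{reflect}
G_t=G_{-\xi_1-t}\ \text{ on }\p B_1,\qquad G_t=G_{\xi_2-t}\ \text{ on }\p B_2 .
\end{equation}

\section{The potentials of the two spheres}

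Subtracting a constant from both $u$ and $H$, we assume from now on that $H(\mathbf 0)=0$.

\subsection{Point charges and a linear system}

For $c\in\{\xi_1,\xi_2,s\}$ and a function $f$ on $[0,L]$, write
\[
S_c[f]=\sum_{m=0}^\infty\frac a{\sinh t_m}\,f(a\coth t_m),\qquad t_m=c+ms .
\]
With $\check g(z)=g(-z)$, put
\[
A_0=S_s[1],\qquad A_j=S_{\xi_j}[1],\qquad T_1=S_{\xi_1}[\check g]-S_s[g],\qquad T_2=S_{\xi_2}[g]-S_s[\check g].
\]

\begin{lemma}\label{lem:system}
We have
\begin{equation}\label{system}
A_1\lambda_1-A_0\lambda_2=T_1,\qquad A_2\lambda_2-A_0\lambda_1=T_2 .
\end{equation}
The pair $(h_1,h_2)$ satisfies the same equations with right sides $-1/(4\pi)$ and $1/(4\pi)$.
\end{lemma}

\begin{proof}
Let
\[
v_1=\sum_{m=0}^\infty\big(G_{-\xi_1-ms}-G_{s+ms}\big),\qquad v_2=\sum_{m=0}^\infty\big(G_{\xi_2+ms}-G_{-s-ms}\big).
\]
The poles with $t\le-\xi_1$ lie on the segment $[\Bc_1,\Bp_1]\subset B_1$, and those with $t\ge\xi_2$ lie on $[\Bp_2,\Bc_2]\subset B_2$. The charges decay exponentially, so the series converge uniformly on $\p\Omega$. By \eqref{reflect}, each term of $v_2$ vanishes on $\p B_1$, while on $\p B_2$ the series telescopes to $G_{\xi_2}=G_0=1$. In the same way $v_1=0$ on $\p B_2$ and $v_1=1$ on $\p B_1$.

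For $\By\in B_j$ we have
\begin{equation}\label{green}
H(\By)-\lambda_j=\frac1{4\pi}\int_{\p\Omega}\frac{\p_\nu u(\Bx)}{|\Bx-\By|}\,d\sigma(\Bx).
\end{equation}
To see this, let $K=1/(4\pi|\Bx-\By|)$ and add the three identities
\[
\int_{\p\Omega}\big(K\p_\nu(u-H)-(u-H)\p_\nu K\big)=0,\qquad
\int_{\p\Omega}\big(K\p_\nu H-H\p_\nu K\big)=H(\By),\qquad
\int_{\p\Omega}u\,\p_\nu K=-\lambda_j .
\]
The first is Green's formula in $\Omega$, and the other two are Green's formula in the balls.

Evaluate \eqref{green} at each pole of $v_i$, multiply by the signed charge, and sum. The right sides add up to $\frac1{4\pi}\int_{\p B_i}\p_\nu u\,d\sigma=0$, and we obtain the $i$th equation of \eqref{system}. For $h$ the argument is the same with $H=0$, and the right sides add up to $(-1)^{i+1}/(4\pi)$.
\end{proof}

The following lemma, proved in section \ref{sec:sums}, evaluates the entries of \eqref{system}.

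\begin{lemma}\label{lem:sums}
Let $(c,\tau)$ be one of the pairs $(\xi_1,\tr_2)$, $(\xi_2,\tr_1)$, $(s,1)$, and let $z_m=\tr/(m+\tau)$.
\begin{itemize}
\item[\rm(a)] $S_c[1]=\tr\big(\frac12\ln\frac{2\tr}\ep-\psi_0(\tau)\big)+O(\ep|\ln\ep|)$.
\item[\rm(b)] If $f\in C^2[0,L]$ and $f(0)=0$, then $S_c[f]=\sum_{m\ge0}z_mf(z_m)+O(\ep|\ln\ep|)$, with a constant depending on $f$.
\end{itemize}
\end{lemma}

\subsection{Proof of Theorem \ref{thm:CH}}\label{sec:proof1}

Put $\omega_j=A_j-A_0$. By Lemma \ref{lem:sums}(a),
\[
\omega_1=-\tr\gamma_2+O(\ep|\ln\ep|),\qquad \omega_2=-\tr\gamma_1+O(\ep|\ln\ep|),
\]
so $\omega_1$ and $\omega_2$ have positive limits. The system \eqref{system} reads
\begin{equation}\label{system2}
\omega_1\lambda_1-A_0(\lambda_2-\lambda_1)=T_1,\qquad \omega_2\lambda_2+A_0(\lambda_2-\lambda_1)=T_2 .
\end{equation}
Multiply the second equation by $\omega_1$ and the first by $\omega_2$, and subtract. This gives
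\[
E\,(\lambda_2-\lambda_1)=\frac{\omega_1T_2-\omega_2T_1}{\omega_1+\omega_2},\qquad E:=A_0+\frac{\omega_1\omega_2}{\omega_1+\omega_2}.
\]
The same computation for $h$ gives $E\,(h_2-h_1)=1/(4\pi)$. By Lemma \ref{lem:sums}(b), $T_j=O(1)$ and
\[
C_H^\ep=4\pi\,\frac{\omega_1T_2-\omega_2T_1}{\omega_1+\omega_2}
=4\pi(\mu_2T_2-\mu_1T_1)+O(\ep|\ln\ep|)=C_H+O(\ep|\ln\ep|).
\]
This proves (a).

For (b), insert the Taylor series of $g$ in \eqref{CH} and use $\sum_{m\ge0}(m+\tau)^{-k-1}=(-1)^{k+1}\psi_k(\tau)/k!$, which equals $\zeta(k+1)$ when $\tau=1$. The double series converges absolutely, because $g$ is entire and $z_m^{k+1}\le L^{k-1}z_m^2$. \qed

\medskip

The computation also gives what we need to know about $\lambda_1$ and $\lambda_2$.

\begin{prop}\label{prop:lambda}
We have $\lambda_2-\lambda_1=C_H\mu_\ep+O(\ep)$ and $|\lambda_1|+|\lambda_2|\le C$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sums}(a) and the identity $\gamma_1\gamma_2-\gamma(\gamma_1+\gamma_2)=\psi_0(\tr_1)\psi_0(\tr_2)-\gamma^2$,
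\[
4\pi E=2\pi\tr\Big[\ln\frac{2\tr}\ep+2\gamma-\frac{2\gamma_1\gamma_2}{\gamma_1+\gamma_2}\Big]+O(\ep|\ln\ep|)=\mu_\ep^{-1}\,(1+O(\ep)).
\]
Hence $\lambda_2-\lambda_1=C_H^\ep/(4\pi E)=C_H\mu_\ep+O(\ep)$. Adding the equations \eqref{system2} gives $\omega_1\lambda_1+\omega_2\lambda_2=O(1)$. As $\lambda_2-\lambda_1$ is bounded and $\omega_1+\omega_2$ has a positive limit, both $\lambda_j$ are bounded.
\end{proof}

\section{Asymptotics of $\nabla u$}

Choose constants $\alpha,\beta$ so that $\alpha+\beta Z=\lambda_j$ on $\p B_j$ for $j=1,2$. By Proposition \ref{prop:lambda} and \eqref{small} they are bounded, and
\begin{equation}\label{beta}
\beta=\frac{\lambda_2-\lambda_1}{\frac1{2c_2}-\frac1{2c_1}}=2\tr\,C_H\mu_\ep+O(\ep).
\end{equation}

\subsection{The barrier}

We use the interior gradient estimate for Poisson's equation \cite[Theorem 3.9]{GT}: if $W$ is $C^2$ on a closed ball $B\subset\RR^3$ with center $\Bx$ and radius $\rho$, then
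\begin{equation}\label{interior}
|\nabla W(\Bx)|\le C\Big(\rho^{-1}\sup_B|W|+\rho\,\sup_B|\Delta W|\Big)
\end{equation}
with an absolute constant $C$.

\begin{prop}\label{prop:barrier}
We have $\|\nabla(u-H-\beta Z)\|_\infty\le C$.
\end{prop}

\begin{proof}
The harmonic function $u-H$ vanishes at infinity and equals $\lambda_j-H$ on $\p B_j$, so $|u-H|\le C$ in $\Omega$. For $|\Bx|\ge2L$ the claim follows from \eqref{interior} with $\rho=L$ and from $|\nabla Z|\le1/P$.

For $|\Bx|<2L$ the field $\nabla H$ is bounded, so it suffices to bound the gradient of
\[
W=u-\alpha-\beta Z .
\]
Let $D=\Omega\cap\{|\Bx|<4L\}$. Then $W=0$ on $\p\Omega$, and by \eqref{dZ},
\begin{equation}\label{W}
|W|\le C,\qquad |\Delta W|\le C/P\qquad\text{in }D .
\end{equation}

The main part of the barrier is
\[
\Phi=\frac{q_1q_2}{P}=P-2(c_1+c_2)x_3+4c_1c_2\,x_3Z .
\]
By \eqref{q}, $0\le\Phi\le Cq_j$ in $\overline\Omega$ for both $j$. By \eqref{dZ},
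\[
\Delta(x_3Z)=2\,\p_3Z+x_3\Delta Z=\frac2P-Z^2\Big(6+\frac{8a^2}P\Big)=\frac2P+O(1).
\]
Since $c_1c_2\le-r_1r_2$, it follows that $\Delta\Phi\le-8r_1r_2/P+C$. We remove the constant by setting
\[
\Psi_j=\Phi+M\Big(\frac1{r_j^2}-\frac1{|\Bx-\Bc_j|^2}\Big),\qquad j=1,2 .
\]
In $D$ we have $\Delta|\Bx-\Bc_j|^{-2}=2|\Bx-\Bc_j|^{-4}\ge2(5L)^{-4}$. So for a large $M$ independent of $\ep$,
\[
\Delta\Psi_j\le-\frac{8r_1r_2}P\ \text{ in }D,\qquad 0\le\Psi_j\le Cq_j\ \text{ in }\overline D,\qquad \Psi_j\ge1\ \text{ on }\{|\Bx|=4L\}.
\]
By \eqref{W}, for a large $C$ the functions $C\Psi_j\pm W$ are superharmonic in $D$ and nonnegative on $\p D$. The maximum principle gives $|W|\le Cq_j$ in $D$ for both $j$.

Let $d(\Bx)=\min_j(|\Bx-\Bc_j|-r_j)$ be the distance from $\Bx$ to $\p\Omega$. In $D$, the function $\min_jq_j$ is comparable to $d$, and $q_j\le CP$ by \eqref{q}. Therefore
\[
|W|\le Cd,\qquad|\Delta W|\le C/d\qquad\text{in }D .
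\]
If $\Bx\in\Omega$ and $|\Bx|<2L$, then $d(\Bx)\le3L$. The closed ball with center $\Bx$ and radius $\rho=d(\Bx)/2$ thus lies in $D$, and $\rho\le d\le3\rho$ on it. Now \eqref{interior} gives $|\nabla W(\Bx)|\le C$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm:main} and \ref{thm:focus}}\label{sec:proof2}

\noindent\textbf{Proof of Theorem \ref{thm:main}.}
Formula \eqref{short} follows from Proposition \ref{prop:barrier} and \eqref{beta}, because $\ep|\nabla Z|\le\ep/P\le C$.

It remains to compare the singular terms of \eqref{long} and \eqref{short}. We have $\Bc_1=\By_{-\xi_1}$, $\Bc_2=\By_{\xi_2}$ and, by the addition formula for $\coth$,
\[
R_1(\Bc_2)=\frac{c_1c_2-a^2}{c_2-c_1}\,\Be_3=\By_{-s},\qquad R_2(\Bc_1)=\By_s .
\]
Hence the parenthesis in \eqref{psi} equals
\begin{equation}\label{four}
\mu_1G_{-\xi_1}+\mu_2G_{\xi_2}+\frac{\tr\sinh s}{a}\,\big(\mu_2G_{-s}+\mu_1G_s\big).
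\end{equation}
For $t\in\{-s,-\xi_1,\xi_2,s\}$ and $-\xi_1\le\xi\le\xi_2$ we have $0\le\sinh t\,\sinh(t-\xi)\le Ca^2$. So \eqref{G} gives $0\le1-G_t\le CP$ in $\Omega$. Moreover $\tr\sinh s/a=1+O(\ep)$ and $\ep\le CP$, so \eqref{four} equals $2+O(P)$. By \eqref{N} and $|\nabla Z|\le1/P$,
\[
\psi\,\BN=\tr\mu_\ep\,\frac{2+O(P)}{1-4a^2Z^2}\,\nabla Z=\tr\mu_\ep\,\big(2+O(P)\big)\nabla Z=2\tr\mu_\ep\nabla Z+O(\mu_\ep).
\]
Thus \eqref{long} and \eqref{short} are equivalent. \qed

\medskip

\noindent\textbf{Proof of Theorem \ref{thm:focus}.}
The law of cosines in the triangle $\Bp_1\Bx\Bp_2$ reads $4a^2=2P-2P\sqrt{1-4a^2Z^2}\cos\theta$. Together with \eqref{dZ} it gives
\[
|\nabla Z|=\frac1P+O(1),\qquad \frac1P=\frac{\sin^2(\theta/2)}{a^2}+O(1).
\]
Since $2\tr/a^2=1/\ep+O(1)$, formula \eqref{size} follows from \eqref{short}. The origin belongs to $\Omega$ and has $\theta=\pi$, which gives the blow-up criterion. The main term of \eqref{size} is comparable to $|C_H|\,\theta^2/\theta_\ep^2$. This gives (a), and it gives (b) for $\nabla(u-H)$. On the set in (b) we have $P\to0$ uniformly, so $\nabla H$ is bounded there. \qed

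\section{The trapezoidal rule and the image sums}\label{sec:sums}

\noindent\textbf{Proof of Lemma \ref{lem:sums}.}
By \eqref{small},
\begin{equation}\label{param}
\frac as=\tr+O(\ep),\qquad\frac cs=\tau+O(\ep),\qquad\ln\frac2s=\frac12\ln\frac{2\tr}\ep+O(\ep).
\end{equation}
The function
\[
\varphi(t)=\frac1{\sinh t}-\frac1t
\]
is smooth on $[0,\infty)$, and it satisfies
\[
|\varphi(t)|\le\frac{Ct}{1+t^2},\qquad \int_0^\infty|\varphi''|\,dt<\infty,\qquad \int_0^T\varphi\,dt=\ln\frac{\tanh(T/2)}{T/2}.
\]
On each interval $I=[t_m,t_{m+1}]$, the rectangle rule for $\varphi'$ and the trapezoidal rule for $\varphi$ give
\begin{align}
\big|s\varphi'(t_m)-\big(\varphi(t_{m+1})-\varphi(t_m)\big)\big|&\le s\int_I|\varphi''|,\label{rect}\\
\Big|\frac s2\big(\varphi(t_m)+\varphi(t_{m+1})\big)-\int_I\varphi\Big|&\le s^2\int_I|\varphi''|.\label{trap}
\end{align}

(a) Sum \eqref{trap} over $0\le m<n$. Since $s\varphi(c)$ and $\int_0^c\varphi$ are $O(s^2)$, we get
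\[
s\sum_{m<n}\varphi(t_m)=\int_0^{t_n}\varphi\,dt-\frac s2\varphi(t_n)+O(s^2)=\ln\frac2{ns}+O(s^2)+o(1).
\]
Here $O(s^2)$ is uniform in $n$, and $o(1)$ refers to $n\to\infty$ with $\ep$ fixed. On the other hand,
\[
s\sum_{m<n}\frac1{t_m}=\sum_{m<n}\frac1{m+c/s}=\ln n-\psi_0(c/s)+o(1).
\]
Adding these and letting $n\to\infty$ gives $S_c[1]=\frac as\big(\ln\frac2s-\psi_0(c/s)+O(s^2)\big)$. Now (a) follows from \eqref{param}.

(b) All the points $a/t_m\le a\coth t_m$ and $z_m$ lie in $[0,L]$. By \eqref{param}, $a/t_m=z_m(1+O(\ep))$. As $|(zf(z))'|\le Cz$ and $\sum_m z_m^2\le C$, we have
\[
\sum_m\frac a{t_m}f\Big(\frac a{t_m}\Big)=\sum_mz_mf(z_m)+O(\ep).
\]
It therefore suffices to prove
\begin{equation}\label{goal}
\sum_m\delta(t_m)=O(\ep|\ln\ep|),\qquad\text{where }\ \delta(t)=\frac a{\sinh t}f(a\coth t)-\frac atf\Big(\frac at\Big).
\end{equation}
By linearity there are two cases.

If $f(z)=z$, then $\delta=-a^2\varphi'$. Summing \eqref{rect} gives $s\sum_m\varphi'(t_m)=-\varphi(c)+O(s)=O(s)$. Hence the sum in \eqref{goal} is $O(a^2)=O(\ep)$.

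If $f(0)=f'(0)=0$, then $|f(z)|\le Cz^2$ and $|f'(z)|\le Cz$. We also have $0\le\coth t-1/t\le\tanh t$, the upper bound being equivalent to $\sinh2t\ge2t$. For $t\ge c$ it follows that
\[
|\delta(t)|\le\frac a{\sinh t}\Big|f(a\coth t)-f\Big(\frac at\Big)\Big|+a\,|\varphi(t)|\,\Big|f\Big(\frac at\Big)\Big|
\le Ca^3\Big(\frac1{\sinh t}+\frac{|\varphi(t)|}{t^2}\Big)\le\frac{Ca^3}{t(1+t^2)} .
\]
The last bound is decreasing in $t$, so
\[
\sum_m|\delta(t_m)|\le Ca^3\Big(\frac1c+\frac1s\int_c^\infty\frac{dt}{t(1+t^2)}\Big)=O(\ep|\ln\ep|),
\]
because $a$, $c$ and $s$ are all comparable to $\sqrt\ep$. \qed

\section{Numerical Illustration}

The following check of the constants plays no part in the proofs. For $r_1=3$, $r_2=2$, $H=x_3$ and $\ep=5\cdot10^{-5}$, we have $C_H=\mathcal Q_1\approx117.09$ and $\mu_\ep^{-1}\approx99.755$. At $\theta=0.3\pi$ and $\theta=\pi$, the main term of \eqref{size} is about $4838$ and $23475$. The values of $\p_\nu(u-H)$ on $\p B_1$ computed from the exact series in \cite[Table 2]{LYu} are $4838.5$ and $23475.2$.

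\section{Conclusion}

Up to a bounded error, the field induced by two nearly touching conducting spheres is a multiple of $\nabla\big(x_3/(|\Bx|^2+a^2)\big)$. The shape of this term comes from the maximum principle, and the image charges are needed only to determine the two numbers $\lambda_1$ and $\lambda_2$. Separating these two questions yields the formula of Lim and Yu in the whole exterior region, without estimating any series that depends on $\Bx$.

\end{document}
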